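\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{booktabs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\df}{\operatorname{def}}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{The minimum spectral radius of connected graphs with given independence number, for all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Which connected graph of order $n$ and independence number $\alpha$ has the least adjacency spectral radius? Xu, Hong, Shu and Zhai began the study of this question in 2009. For fixed $\alpha\ge3$ and large $n$, the answer was known only when $\alpha$ divides $n$.

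We determine the extremal graph, and prove that it is unique, for every $\alpha\ge2$ and every $n\ge\alpha^{\kappa}$, where $\kappa$ is an absolute constant. It consists of $\alpha$ cliques joined by disjoint bridges, along a tree that is read off from the Euclidean algorithm for $n$ and $\alpha$. The proof reduces the problem to weighted trees and then compares their secular functions.

Write $n=k\alpha-g$ with $0\le g<\alpha$. For $g\ge1$ the minimum spectral radius is
\[
k-1+\Bigl\lceil\frac\alpha g\Bigr\rceil\frac1{k^2}+O_\alpha(k^{-3}).
\]
The extremal graph also has the fewest edges in its class, except precisely when $g\ge2$ and $g$ divides $\alpha-1$.
\end{abstract}

\section{Introduction}

Our graphs are finite and have no loops or multiple edges. The adjacency matrix of $G$ is $A(G)$, its largest eigenvalue is $\rho(G)$, and the independence number of $G$ is $\alpha(G)$. Let $\cG_{n,\alpha}$ be the family of connected graphs of order $n$ with independence number $\alpha$. A \emph{minimizer} is a member of $\cG_{n,\alpha}$ with the least spectral radius. We always write
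\[
k:=\lceil n/\alpha\rceil,\qquad g:=k\alpha-n,\qquad c:=\gcd(n,\alpha).
\]

If connectivity is not required, a disjoint union of $\alpha$ cliques of nearly equal orders minimizes the number of edges, by Tur\'an's theorem. It also minimizes the spectral radius, by Wilf's bound (Theorem~\ref{thm:wilf}). For edges, the connected version is a question of Ore, and the answer is to add $\alpha-1$ bridges~\cite{BJ,CDD}. The spectral version is more delicate, since the positions of the bridges now matter.

\begin{prob}[see \cite{St,XHSZ}]\label{prob}
Determine the minimizers in $\cG_{n,\alpha}$.
\end{prob}

Xu, Hong, Shu and Zhai~\cite{XHSZ} solved the cases $\alpha\in\{1,2,\lceil n/2\rceil,\lceil n/2\rceil+1,n-3,n-2,n-1\}$. Later work has proceeded from both ends of the range. For $\alpha\ge\lceil n/2\rceil$, Lou and Guo~\cite{LG} showed that every minimizer is a tree, and Hu, Huang and Lou~\cite{HHL} described the structure of these trees. Choi and Park~\cite{CP} treated $\alpha=\lceil n/2\rceil-1$. At the other end, Du and Shi~\cite{DS} handled $\alpha\in\{3,4\}$ when $\alpha\mid n$. The result closest to ours is due to Jin and Zhang~\cite{JZ}: if $\alpha\mid n$ and $k$ exceeds a linear function of $\alpha$, then the minimizer is a path of $\alpha$ cliques of order $k$. Huang, Liu and Yang~\cite{HLY} recently recorded the general problem as open. To our knowledge, the minimizers of large order with $\alpha\nmid n$ had not been determined for any fixed $\alpha\ge3$.

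We solve Problem~\ref{prob} for every $\alpha$ and all large $n$. A \emph{weighted tree} is a tree $T$ in which each node $v$ has a nonnegative integer \emph{deficiency} $\df(v)$. The \emph{clique tree} $G_k(T)$ is obtained by replacing each node $v$ by a clique of order $k-\df(v)$, and each edge of $T$ by one edge between the corresponding cliques, these new edges being pairwise disjoint. To \emph{attach} a rooted tree to a node means to join its root to that node.

\begin{cons}\label{cons}
Let $\alpha\ge2$. Put $r_{-1}:=\alpha$ and $r_0:=g$. As long as $r_j>0$, define
\[
t_j:=\lceil r_{j-1}/r_j\rceil-1\ge1,\qquad r_{j+1}:=(t_j+1)r_j-r_{j-1}.
\]
This is the Euclidean algorithm with quotients rounded up. The $r_j$ decrease strictly, and the process stops at an index $\ell$ with $r_\ell=0$ and $r_{\ell-1}=c$.

Let $U_0$ be a single node of deficiency $0$. For $1\le i\le\ell$, the rooted tree $U_i$ has a root of deficiency $1$, to which we attach $t_{i-1}$ copies of $U_{i-1}$, and $t_j-1$ copies of $U_j$ for each $0\le j\le i-2$.
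\begin{enumerate}
\item[(i)] If $c\ge2$, let $T^*$ consist of $c$ copies of $U_\ell$ whose roots are joined in a path.
\item[(ii)] If $c=1$, let $q$ be the largest index with $t_q\ge2$, or $q=0$ if there is none. If $q=0$, put $M:=\infty$ and let $R_m$ be a single node of deficiency $m$. If $q\ge1$, put $M:=t_{q-1}$, and for $m\le M$ let $R_m$ be $U_q$ with $m$ of the copies of $U_{q-1}$ at its root removed.

Set $V_0:=U_q$. For $w\ge1$ put $m:=\min\{w,M\}$ and split $w-m$ as equally as possible into $t_qm$ nonnegative integers $w_i$. Obtain $V_w$ by attaching the trees $V_{w_i}$ to the root of $R_m$. Finally, let $T^*:=V_{r_q}$.
\end{enumerate}
\end{cons}

The tree $T^*$ depends only on $\alpha$ and the residue of $n$ modulo $\alpha$.

\begin{thm}\label{main}
There is an absolute constant $\kappa$ such that, for all $\alpha\ge2$ and $n\ge\alpha^\kappa$, the clique tree $G_k(T^*)$ is the unique minimizer in $\cG_{n,\alpha}$.
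\end{thm}

When $g=0$ this is the path of cliques of~\cite{JZ}. Other residues behave differently already for $\alpha=3$. If $n=3k-2$, the minimizer has cliques of orders $k,k-2,k$, although the balanced choice $k,k-1,k-1$ has fewer edges. Section~\ref{sec:app} determines exactly when the spectral and edge problems disagree, and gives the asymptotic value of the minimum.

The method comes from the work of O and Wu~\cite{OW} on non-$r$-partite spectral extremal graphs. They reduce their problem to explicit local modifications of a Tur\'an graph. Where a Rayleigh estimate cannot separate two of these, they evaluate the secular function of one at the spectral radius of the other. We apply this plan to modifications of the complement of a Tur\'an graph. Here the competitors range over all weighted trees on $\alpha$ nodes, so a further ingredient is needed. We show that, at the spectral radius of one reference tree, the secular function imposes an integer packing condition at every node. Solving these conditions produces the Euclidean algorithm.

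We use the Perron--Frobenius theorem and Schur complements without further comment; see~\cite{BH,HJ}.

\section{Definitions and Tools}\label{sec:def}

From now on $\alpha\ge2$ and $n\ge\alpha^\kappa$, with $\kappa$ sufficiently large. The symbol $O(x)$ stands for a quantity of absolute value at most $\alpha^{C}x$, where $C$ is an absolute constant independent of $\kappa$. Thus a term $O(k^{-1/2})$ is smaller than any fixed power of $1/\alpha$ once $\kappa$ is large.

The weighted trees that we compare have at most $\alpha$ nodes and total deficiency at most $g$. For such a tree $H$, every clique of $G_k(H)$ has a vertex on no bridge, so $\alpha(G_k(H))$ is the number of nodes of $H$. We write $\rho(H):=\rho(G_k(H))$. If $H$ is rooted, the \emph{branch} $H_v$ consists of $v$ and its descendants, and it is \emph{proper} if $v$ is not the root. The \emph{children} of $H$ are the branches at the neighbors of the root.

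If $H$ has $a$ nodes and total deficiency $d$, put
\[
\bu(H):=(a,d),\qquad \sur(H):=ga-\alpha d.
\]
The \emph{surplus} $\sur(H)$ is positive exactly when the cliques of $H$ have average order above $n/\alpha$. Let $\bu_{-1}:=(0,-1)$ and $\bu_j:=\bu(U_j)$. For $j\ge1$, the tree $U_{j+1}$ arises from $U_j$ by replacing one child $U_{j-1}$ by $t_j$ children $U_j$. Together with $\bu_1=(t_0+1,1)$, this gives
\begin{equation}\label{eq:u}
\bu_{j+1}-\bu_j=t_j\bu_j-\bu_{j-1}\qquad(0\le j<\ell).
\end{equation}
Hence $\sur(U_j)=r_j$ and $\det(\bu_{j-1},\bu_j)=1$. So $\bu_\ell$ is a primitive vector of surplus zero, that is, $\bu_\ell=(\alpha,g)/c$. The positive integers $\sigma_j:=r_j-r_{j+1}$, $0\le j<\ell$, satisfy
\begin{equation}\label{eq:sigma}
\sigma_j=r_{j-1}-t_jr_j,\qquad\text{and}\qquad \sigma_{j-1}-\sigma_j=(t_j-1)r_j\ge0\quad(j\ge1).
\end{equation}

For every $c\ge1$, let $T^\circ$ consist of $c$ copies of $U_\ell$ with roots joined in a path. Then $G_k(T^\circ)\in\cG_{n,\alpha}$. This is our reference tree, and it equals $T^*$ if $c\ge2$. When $c\ge2$ we also set $q:=\ell-1$.

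\subsection{Tools from the literature}

\begin{thm}[Wilf~\cite{Wi}]\label{thm:wilf}
Every graph $X$ has chromatic number at most $\rho(X)+1$.
\end{thm}

It follows that every member of $\cG_{n,\alpha}$ has spectral radius at least $k-1$, and that
\begin{equation}\label{eq:wilf}
\rho(X)<k\quad\Longrightarrow\quad |V(X)|\le k\,\alpha(X).
\end{equation}

\begin{thm}[Smith~\cite{Sm}; see also~\cite{BH}]\label{thm:smith}
The connected graphs with spectral radius below $2$ are the Dynkin diagrams $A_m=P_m$, $D_m$ $(m\ge4)$, $E_6$, $E_7$ and $E_8$. Their spectral radii are $2\cos(\pi/h)$ with $h=m+1$, $2m-2$, $12$, $18$ and $30$, respectively.
\end{thm}

In particular, a tree $S\not\cong P_c$ on $c$ nodes satisfies
\begin{equation}\label{eq:smith}
\rho(S)-\rho(P_c)\ge2\cos\frac{\pi}{c+2}-2\cos\frac{\pi}{c+1}\ge c^{-3}.
\end{equation}

\subsection{The secular function of a clique tree}

For a real parameter $\mu>1$ put
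\[
\eta:=\frac1{\mu^2-1},\qquad \tau:=\frac{\mu}{\mu^2-1},\qquad F(x):=\eta+\frac{\tau^2}{x-\eta}\quad(x>\eta).
\]
The map $F$ is a decreasing, strictly convex involution of $(\eta,\infty)$, with fixed point $\eta+\tau=1/(\mu-1)$. The \emph{secular function} of a weighted tree $H$ with root $v$ is given recursively by
\begin{equation}\label{eq:secular}
\Phi(H):=\mu-k+\df(v)-\sum_{B\text{ child of }H}L(B),\qquad L(B):=F(\Phi(B)).
\end{equation}
It is \emph{defined} at $\mu$ if every proper branch $B$ has $\Phi(B)>\eta$. We call $L(B)$ the \emph{load} of $B$. Since $\eta$ and $\tau$ decrease with $\mu$, the function $\Phi(H)$ remains defined and increases when $\mu$ increases. In the next lemma, $D(S)$ is the diagonal degree matrix of $S$.

\begin{lem}\label{lem:secular}
Let $H$ be a rooted weighted tree.
\begin{enumerate}
\item[(a)] If $\rho(H)\le\mu-1$, then $\Phi(H)$ is defined and nonnegative, and it vanishes exactly when $\rho(H)=\mu-1$.
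\item[(b)] If $\Phi(H)$ is defined and positive, then $\rho(H)<\mu-1$.
\item[(c)] Suppose $\Phi(H)$ is defined, and let $T$ consist of copies of $H$ whose roots are joined along a tree $S$. Then $\mu-1-\rho(T)$ has the same sign as $\Phi(H)-\lambda_{\max}\bigl(\eta D(S)+\tau A(S)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be the vertex--clique incidence matrix of $G_k(H)$, and let $N$ be the adjacency matrix of the matching formed by the bridges. Then
\[
(\mu-1)I-A(G_k(H))=(\mu I-N)-XX^{\mathsf T}.
\]
As $\mu I-N$ is positive definite, this matrix is positive definite (respectively, semidefinite) exactly when $I-X^{\mathsf T}(\mu I-N)^{-1}X$ is. The matrix $\mu(\mu I-N)^{-1}$ has a diagonal entry $1$ at each unmatched vertex and a block $\left(\begin{smallmatrix}1+\eta&\tau\\ \tau&1+\eta\end{smallmatrix}\right)$ at each bridge. Therefore
\[
\mu\bigl(I-X^{\mathsf T}(\mu I-N)^{-1}X\bigr)=\diag\bigl(\mu-k+\df(v)\bigr)-\eta D(H)-\tau A(H).
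\]
Eliminate the nodes from the leaves toward the root, as in~\cite{JT}. The pivot at a non-root node $v$ is $\Phi(H_v)-\eta$, and the last pivot is $\Phi(H)$. This proves (b).

The matrix is irreducible with nonpositive off-diagonal entries. So if it is positive semidefinite, its proper principal submatrices are positive definite, and (a) follows. For (c), take the corresponding matrix for $T$ and eliminate all nodes other than the roots. What remains is $\Phi(H)I-\eta D(S)-\tau A(S)$.
\end{proof}

Write $\Phi_j:=\Phi(U_j)$, $L_j:=L(U_j)$ and $L_{-1}:=1$. Just as in \eqref{eq:u},
\begin{equation}\label{eq:delta}
\delta_j:=\Phi_{j+1}-\Phi_j=L_{j-1}-t_jL_j\qquad(0\le j<\ell).
\end{equation}
Put $b_j:=1/(t_0t_1\cdots t_j)$. Since $U_{j+1}$ has $t_j$ children $U_j$, we have $b_j\ge1/\alpha$.

\begin{lem}\label{lem:values}
At $\mu=\mu_\circ:=\rho(T^\circ)+1$ the following hold.
\begin{enumerate}
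\item[(a)] $0\le\Phi_j=O(k^{-1})$ for $0\le j\le\ell$. In particular, $\mu_\circ=k+O(k^{-1})$.
\item[(b)] For $0\le j<\ell$ we have $L_j=b_j+O(k^{-1})$ and $\Phi_j=(1+1/b_j)k^{-2}+O(k^{-3})$.
\item[(c)] Let $1\le j<\ell$. If $t_j\ge2$, then $\delta_{j-1}\ge k^{-2}/2$. If $t_j=1$, then $\delta_j=\Lambda_j\delta_{j-1}$, where
\[
\Lambda_j:=\frac{\tau^2}{(\Phi_{j-1}-\eta)(\Phi_j-\eta)}\ge k.
\]
\item[(d)] Let $\ell\ge1$. Then $\delta_j>0$ for $0\le j<q$. Moreover, $\delta_q>0$ if $c\ge2$, and $\delta_q<0$ if $c=1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:secular}, all $\Phi_j$ are defined and nonnegative, and
\begin{equation}\label{eq:top}
\Phi_\ell=\lambda_{\max}\bigl(\eta D(P_c)+\tau A(P_c)\bigr).
\end{equation}
Thus $\Phi_\ell=0$ if $c=1$, and $\tau\le\Phi_\ell\le2(\eta+\tau)$ if $c\ge2$. For $j<\ell$, at least one of $\Phi_j$ and $L_j=F(\Phi_j)$ is at most $\eta+\tau$. In either case $\Phi_j\le\Phi_{j+1}+t_j(\eta+\tau)$, by \eqref{eq:delta} and $\Phi_{j+1}\ge0$. Since $\eta+\tau\le1/(k-1)$ and $\Phi_0=\mu_\circ-k$, summing proves (a).

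Now \eqref{eq:delta} gives $L_j=L_{j-1}/t_j+O(k^{-1})$. Adding at most $\alpha$ such errors yields the estimate for $L_j$, and $\Phi_j=F(L_j)$ completes (b).

The first assertion of (c) follows from (b). If $t_j=1$, then $\delta_j=F(\Phi_{j-1})-F(\Phi_j)=\Lambda_j\delta_{j-1}$, and $1/\Lambda_j=O(k^{-2})$ by (b). Finally, $\delta_{\ell-1}=\Phi_\ell-\Phi_{\ell-1}$ is positive if $c\ge2$ and negative if $c=1$. Part (d) follows from (c) by downward induction and the choice of $q$.
\end{proof}

\subsection{Structure of minimizers}

A graph is \emph{critical} if deleting any edge increases its independence number. We first show that a connected critical graph other than a clique has too many edges to be useful.

\begin{lem}\label{lem:critical}
Let $Q$ be a connected critical graph with $\rho(Q)<k$ and $\alpha(Q)=a$, where $2\le a\le\alpha$. Suppose $|V(Q)|=ka-d$ with $0\le d<\alpha$. Then $Q$ has minimum degree at least $k-1-d$, and
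\[
2|E(Q)|\ge(k-1)|V(Q)|+(a-d)k-O(\sqrt k).
\]
\end{lem}

\begin{proof}
For each vertex $v$, the graph $Q-N[v]$ has independence number at most $a-1$. By \eqref{eq:wilf} it has at most $k(a-1)$ vertices, which gives the degree bound.

The average degree is below $k$, so the nonnegative numbers $\deg(v)-(k-1-d)$ sum to at most $\alpha^2k$. Hence fewer than $k/2$ vertices have degree above $k+2\alpha^2$. More than $k(a-1)$ vertices remain, and by \eqref{eq:wilf} they contain an independent set $\{v_1,\ldots,v_a\}$.

Let $A_i$ consist of the vertices that lie in $N[v_i]$ and in no other $N[v_j]$. Since the independent set is maximum, the sets $N[v_i]$ cover $V(Q)$ and each $A_i$ is a clique. As $\sum_i|N[v_i]|\le|V(Q)|+O(1)$, only $O(1)$ vertices lie outside $\bigcup_iA_i$. Also $|A_i|\le k$, so $|A_i|=k-O(1)$ for every $i$. It follows that only $O(k)$ edges lie in none of the cliques $A_i$.

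Choose a positive integer $s=O(\sqrt k)$ whose square exceeds the number of these edges. Then any sets of size at least $s$, taken from distinct cliques $A_i$, have an independent transversal. Indeed, a uniformly random transversal spans fewer than one edge in expectation. In particular, a vertex outside $\bigcup_iA_i$ has fewer than $s$ non-neighbors in some $A_i$, for otherwise $\alpha(Q)>a$. Add each outside vertex to such a clique. We obtain a partition $W_1,\ldots,W_a$ of $V(Q)$ with $|W_i|=k+O(1)$ and with $O(\sqrt k)$ non-edges inside the parts.

We claim that more than $\min_j|A_j|-s$ edges leave each $W_i$. Suppose this fails for some $i$. Then each $A_j$ with $j\ne i$ contains $s$ vertices having no neighbor in $W_i$. These sets have an independent transversal of size $a-1$, so $W_i$ is a clique. Also, some vertex of $A_i$ has no neighbor outside $W_i$, so $\alpha(Q-W_i)\le a-1$. Deleting all edges that leave $W_i$ therefore does not increase the independence number. This is impossible, as $Q$ is connected and critical.

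Summing degrees, we find
\[
2|E(Q)|\ge\sum_i|W_i|(|W_i|-1)+ak-O(\sqrt k).
\]
The sum equals $(k-1)|V(Q)|-\sum_i|W_i|(k-|W_i|)=(k-1)|V(Q)|-dk+O(1)$.
\end{proof}

\begin{prop}[Reduction]\label{prop:reduction}
Every minimizer is a clique tree $G_k(T)$ with $\bu(T)=(\alpha,g)$.
\end{prop}

\begin{proof}
Let $G$ be a minimizer, and put $\lambda:=\rho(G)$ and $\mu:=\lambda+1$. Then $k\le\mu\le\mu_\circ=k+O(k^{-1})$. Let $G_0$ be an edge-minimal spanning subgraph of $G$ with independence number $\alpha$. If $e\in E(G)\setminus E(G_0)$, then $G-e$ has independence number $\alpha$ and smaller spectral radius, so $e$ is a bridge. Thus $G$ consists of the components of $G_0$, joined by bridges along a tree. Each component $Q$ is critical. By \eqref{eq:wilf} the numbers $k\alpha(Q)-|V(Q)|$ are nonnegative, and their sum is $g$.

Fix a component $Q$, with $\alpha(Q)=a$ and $|V(Q)|=ka-d$. Let $H_1,\ldots,H_p$ be the components of $G-V(Q)$, so $p<\alpha$. Let $y_iz_i$ be the edge from $y_i\in V(H_i)$ to $z_i\in V(Q)$, and put
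\[
\gamma_i:=\bigl((\lambda I-A(H_i))^{-1}\bigr)_{y_iy_i}>0,\qquad \Gamma_z:=\sum_{i:\,z_i=z}\gamma_i\quad(z\in V(Q)).
\]
The Schur complement $Z:=\lambda I-A(Q)-\diag(\Gamma_z)$ is positive semidefinite. In particular, $\Gamma_z\le\lambda<\mu$.

Let $\psi(x):=x/(\mu-x)$, and note that $\psi(x+y)>\psi(x)+\psi(y)$ for positive $x,y$ with $x+y<\mu$. When $Q$ is a clique, $Z=\diag(\mu-\Gamma_z)-J$, where $J$ is the all-ones matrix. A matrix of this form, with all $\Gamma_z<\mu$, is positive semidefinite if and only if
\begin{equation}\label{eq:clique}
|V(Q)|+\sum_z\psi(\Gamma_z)\le\mu,
\end{equation}
and it is positive definite if and only if the inequality is strict.

Suppose $a=1$ and two of the $z_i$ coincide. Move the end of one of these bridges to an unused vertex of $Q$. This makes \eqref{eq:clique} strict, so the new graph $G'$ has $\rho(G')<\lambda$.

Suppose next that $a\ge2$. Put $\xi_z:=\psi(\Gamma_z)$, so that $\Gamma_z(1+\xi_z)^2=\mu\xi_z(1+\xi_z)$. Lemma~\ref{lem:critical} gives $\lambda-\deg_Q(z)\le\alpha$. Testing $Z$ on the vector with entries $1+\xi_z$, we obtain
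\begin{align*}
0&\le\lambda|V(Q)|-2|E(Q)|+\sum_z\bigl(2\alpha\xi_z+\lambda\xi_z^2-\mu\xi_z(1+\xi_z)\bigr)\\
&\le(d-a)k+O(\sqrt k)-(\mu-2\alpha)\sum_z\xi_z.
\end{align*}
Hence $\sum_i\psi(\gamma_i)\le\sum_z\xi_z\le d-a+\frac12$.

Form $G'$ by replacing $Q$ with a clique $Q'$ of order $k-(d-a+1)$ and $a-1$ cliques of order $k-1$. Join the vertices $y_i$, and one vertex of each of these $a-1$ cliques, to distinct vertices of $Q'$. The order is unchanged. The diagonal entries of $(\lambda I-A(K_{k-1}))^{-1}$ equal $\mu^{-1}\bigl(1+(\mu-k+1)^{-1}\bigr)\le2/k$. So the left side of \eqref{eq:clique} for $Q'$ is at most $k-\frac12+O(k^{-1})<\mu$, and again $\rho(G')<\lambda$.

In both cases $G'$ is connected, and its vertex set is partitioned into subgraphs whose independence numbers sum to $\alpha$. Moreover $\alpha(G')\ge n/k>\alpha-1$ by \eqref{eq:wilf}. Thus $G'\in\cG_{n,\alpha}$, a contradiction. Therefore all components of $G_0$ are cliques, and the bridges are pairwise disjoint.
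\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $G_k(T)$ be a minimizer, as in Proposition~\ref{prop:reduction}. All secular functions in this section are evaluated at $\mu_\circ$. Every subtree $H$ of $T$ has $\rho(H)\le\mu_\circ-1$, so $\Phi(H)$ is defined and nonnegative for every choice of root. Until the end of Lemma~\ref{lem:rigid} we assume $\ell\ge1$.

Call a rooted subtree \emph{rich} if its surplus is positive, and \emph{poor} otherwise. The \emph{type} of a rich subtree $B$ is the largest $j\in\{0,\ldots,q\}$ with $\sur(B)\le r_j$. Its existence is part of the next lemma. Let $H$ have root $v$, and let $d_j$ be the number of its rich children of type $j$. Define
\[
m_0:=\df(v),\qquad m_{j+1}:=t_jm_j-d_j\quad(0\le j\le q),\qquad h=h(H):=\sum_{j=0}^qm_j,
\]
and
\[
Y(H):=\sum_{B\text{ child of }H}L(B)-\sum_{j=0}^qd_jL_j.
\]
Informally, the root has room $m_0$ and a child of type $j$ needs room $b_j$. The integer $m_{j+1}$ is the room left, in units of $b_j$, after the children of types $0,\ldots,j$ have been placed. We call $H$ \emph{ordinary} if $c\ge2$ or $h\le q$, and \emph{exceptional} otherwise.

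\begin{lem}[Packing]\label{lem:packing}
Let $H$ be a rooted subtree of $T$ with $\sur(H)\ge0$.
\begin{enumerate}
\item[(a)] All $m_j$ are nonnegative, $m_j=0$ implies $m_{j+1}=0$, and $m_{q+1}=0$. Moreover $h\le\ell$ and $\sur(H)\le r_h$.
\item[(b)] If $H$ is ordinary, then
\[
\bu_0+\sum_{j=0}^qm_j(\bu_{j+1}-\bu_j)=\bu_h\qquad\text{and}\qquad\Phi(H)+Y(H)\le\Phi_h.
\]
If in addition some $m_j\ge2$, then $\Phi(H)+Y(H)\le\Phi_{h-1}+\delta_{h-1}/k$.
\item[(c)] If $H$ is exceptional, then $m_j=1$ for $j<q$, $m_q\ge1$, and $\Phi(H)+Y(H)<\Phi_q$.
\item[(d)] $0\le Y(H)=O(k^{-1})$. If $H$ is rich, then it has a type $j$, and $\Phi(H)+Y(H)\le\Phi_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of nodes. By (d), each rich child $B$ has a type $j$ and satisfies $L(B)\ge L_j$. So the quantities above are defined and $Y(H)\ge0$. From $\Phi(H)\ge0$ and Lemma~\ref{lem:values} we get, for $0\le j\le q$,
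\[
m_{j+1}b_j=m_0-\sum_{i\le j}d_ib_i\ge-O(k^{-1}).
\]
Since $m_{j+1}$ is an integer and $b_j\ge1/\alpha$, it follows that $m_{j+1}\ge0$. Also $m_{j+1}\le t_jm_j$, so a zero is followed by zeros.

Substituting $d_j=t_jm_j-m_{j+1}$ and using \eqref{eq:sigma} and \eqref{eq:delta} gives
\begin{align}
\sur(H)&\le r_0-m_0r_{-1}+\sum_{j=0}^qd_jr_j=r_0-\sum_{j=0}^qm_j\sigma_j-m_{q+1}r_q,\label{eq:sur}\\
\Phi(H)+Y(H)&=\Phi_0+m_0L_{-1}-\sum_{j=0}^qd_jL_j=\Phi_0+\sum_{j=0}^qm_j\delta_j+m_{q+1}L_q.\label{eq:phi}
\end{align}
If $m_{q+1}\ge1$, then every $m_j\ge1$, and \eqref{eq:sur} gives $\sur(H)\le r_{q+1}-r_q<0$. Hence $m_{q+1}=0$.

List each index $j$ exactly $m_j$ times, in the order $j_0\le j_1\le\cdots\le j_{h-1}$. The list starts at $0$ and skips no value, so $j_p\le p$. As the $\sigma_j$ are positive and nonincreasing, \eqref{eq:sur} shows that $h>\ell$ would force $\sur(H)<r_\ell=0$. Thus $h\le\ell$ and $\sur(H)\le r_h$, proving (a). We also have
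\begin{equation}\label{eq:run}
m_j\ge2\ \text{ and }\ j<p<h\quad\Longrightarrow\quad t_p=1.
\end{equation}
Indeed, here $j_p<p$, so $\sigma_{j_p}\ge\sigma_{p-1}=\sigma_p+(t_p-1)r_p$. Then $0\le\sur(H)\le r_h-(t_p-1)r_p$, while $r_p>r_h$.

Let $H$ be ordinary, so that $\delta_p>0$ for all $p<h$ by Lemma~\ref{lem:values}(d). If $j_p<p$, then some value at most $j_p$ is repeated in the list, and \eqref{eq:run} gives $t_{j_p+1}=\cdots=t_p=1$. By \eqref{eq:u} and Lemma~\ref{lem:values}(c), in this case
\[
\bu_{j_p+1}-\bu_{j_p}=\bu_{p+1}-\bu_p\qquad\text{and}\qquad\delta_{j_p}\le\delta_p/k.
\]
Summing over $p$ and using \eqref{eq:phi} proves (b), since $j_{h-1}<h-1$ whenever some $m_j\ge2$.

Let $H$ be exceptional, so $c=1$ and $h>q$. If $q\ge1$, then $t_q\ge2$, and \eqref{eq:run} gives $m_j\le1$ for $j<q$. Since $h>q$, it follows that $m_q\ge1$ and $m_j=1$ for $j<q$. Now \eqref{eq:phi} reads $\Phi(H)+Y(H)=\Phi_q+m_q\delta_q<\Phi_q$, proving (c).

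Parts (b) and (c) give $Y(H)=O(k^{-1})$. If $H$ is rich, then $h<\ell$, and by (a) its type exists and is at least $\min\{h,q\}$. By (b) and (c), $\Phi(H)+Y(H)\le\Phi_{\min\{h,q\}}$. Since $\Phi_0<\cdots<\Phi_q$, part (d) follows.
\end{proof}

When $c=1$ we need a relaxation of the trees $V_w$. Let $\cF_0:=\{U_q\}$. For $w\ge1$, a member of $\cF_w$ is obtained as follows. Choose $m$ with $1\le m\le\min\{w,M\}$, and attach to the root of $R_m$ exactly $t_qm$ trees $H_i\in\cF_{w_i}$, where $\sum_iw_i=w-m$. Thus $V_w\in\cF_w$. Since $\bu(R_m)=\bu_q-m\bu_{q-1}$, induction and \eqref{eq:u} give
\begin{equation}\label{eq:family}
\bu(H)=\bu_q+w(\bu_{q+1}-\bu_q),\qquad \sur(H)=r_q-w\qquad(H\in\cF_w).
\end{equation}
Here we used $\sigma_q=\sigma_{\ell-1}=1$, which follows from \eqref{eq:sigma} and the choice of $q$.

Put $\zeta_j:=(1+1/\alpha)^j/k$, so that $1/k\le\zeta_j\le3/k$ for $0\le j\le\ell$.

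\begin{lem}[Rigidity]\label{lem:rigid}
Let $H$ be a rooted subtree of $T$ with $\sur(H)\ge0$ and with no poor child. Then every proper branch of $H$ is rich, and the following hold.
\begin{enumerate}
\item[(a)] If $H$ is ordinary, then $\bu(H)=\bu_h$. Moreover, either $H\cong U_h$, or $h\ge1$ and $\Phi(H)\le\Phi_{h-1}+\zeta_h\delta_{h-1}$.
\item[(b)] If $H$ is exceptional, then $H\in\cF_w$ for some $w\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
We again use induction on the number of nodes. Let $B$ be a child of type $j$. By Lemma~\ref{lem:packing}(d), $0\le L(B)-L_j\le Y(H)=O(k^{-1})$. Since $|F'|=O(k^{-2})$ on $[L_j,\infty)$, applying $F$ gives
\begin{equation}\label{eq:tight}
Y(B)\le\Phi_j-\Phi(B)=O(k^{-3}).
\end{equation}
A poor child of $B$ would contribute more than $\eta$ to $Y(B)$, which \eqref{eq:tight} excludes. So the induction hypothesis applies to $B$, and all proper branches of $H$ are rich.

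An exceptional child has type $q$. An ordinary child $B$ has surplus $r_{h(B)}$, so its type is $j=h(B)$. If moreover $B\not\cong U_j$, then $j\ge1$ and $\Phi_j-\Phi(B)\ge\delta_{j-1}/2$. Comparing this with \eqref{eq:tight} and Lemma~\ref{lem:values}(c), we conclude that
\begin{equation}\label{eq:standard}
\text{an ordinary child of type $j$ is a copy of $U_j$ whenever $j=0$ or $t_j\ge2$.}
\end{equation}

\emph{Part (a).} All children of $H$ are ordinary. This is automatic for $c\ge2$, and for $c=1$ the inequality $h\le q$ forces $m_q=d_q=0$. Hence, by \eqref{eq:u} and Lemma~\ref{lem:packing}(b),
\[
\bu(H)=\bu_0-m_0\bu_{-1}+\sum_{j=0}^qd_j\bu_j=\bu_0+\sum_{j=0}^qm_j(\bu_{j+1}-\bu_j)=\bu_h.
\]
If some $m_j\ge2$, the same lemma gives the required bound on $\Phi(H)$.

Otherwise $m_j=1$ for $j<h$ and $m_j=0$ for $j\ge h$. Then $H$ has the same root deficiency as $U_h$, and the same number of children of each type. So $H\cong U_h$ unless some child $B$, of type $j$ say, is not a copy of $U_j$. In that case \eqref{eq:standard} gives $j\ge1$ and $t_j=1$. As $d_i=t_i-1$ for $i\le h-2$, we must have $j=h-1$. By the induction hypothesis and the convexity of $F$,
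\[
L(B)\ge F(\Phi_{j-1}+\zeta_j\delta_{j-1})\ge L_{j-1}-\frac{\tau^2\zeta_j\delta_{j-1}}{(\Phi_{j-1}-\eta)^2}
=L_{j-1}-\zeta_j\delta_j\,\frac{\Phi_j-\eta}{\Phi_{j-1}-\eta}.
\]
Since $b_j=b_{j-1}$, the last fraction is $1+O(k^{-1})\le1+1/\alpha$. Also $L_{j-1}=L_j+\delta_j$. Therefore $Y(H)\ge L(B)-L_j\ge(1-\zeta_h)\delta_{h-1}$, and
\[
\Phi(H)\le\Phi_h-Y(H)\le\Phi_{h-1}+\zeta_h\delta_{h-1}.
\]

\emph{Part (b).} Put $m:=m_q$. By Lemma~\ref{lem:packing}(c), $d_j=t_j-1$ for $j\le q-2$, and $d_{q-1}=t_{q-1}-m$ if $q\ge1$. Thus $1\le m\le M$, and a child of type $j<q$ can occur only if $t_j\ge2$. By \eqref{eq:standard}, the root and the children of type less than $q$ form $R_m$. There are $d_q=t_qm$ further children. The ordinary ones are copies of $U_q$ by \eqref{eq:standard}, and the exceptional ones lie in $\bigcup_w\cF_w$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
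The two sides of an edge of $T$ have opposite surpluses. Call the edge \emph{neutral} if both are zero, and call the components left after deleting all neutral edges \emph{pieces}. A piece is obtained from $T$ by removing pendant subtrees of surplus zero. So it has surplus zero, and each of its edges splits it into two parts of nonzero surplus. Direct each such edge away from the part of positive surplus, and root the piece at a sink. Then no piece has a poor child.

\emph{Case A: $c\ge2$.} We claim that $T$ consists of $c$ copies of $U_\ell$ joined at their roots. This is clear if $\ell=0$, since then $g=0$. Let $\ell\ge1$. By Lemma~\ref{lem:rigid}(a), each piece $H$ has $r_h=\sur(H)=0$, so $h=\ell$ and $\bu(H)=\bu_\ell$. Hence there are exactly $c$ pieces.

Let $v$ be a node of a piece $H$. If $v$ is not the root, then $H_v$ is rich, and $\Phi(H_v)=O(k^{-2})$ by Lemma~\ref{lem:packing}(d). If $v$ is the root and $H\not\cong U_\ell$, then
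\[
\Phi(H_v)\le\Phi_{\ell-1}+\zeta_\ell\delta_{\ell-1}=O(k^{-2}).
\]
In the remaining case $\Phi(H_v)=\Phi_\ell=O(k^{-1})$.

Now let $vv'$ be a neutral edge between pieces $H$ and $H'$. Apply Lemma~\ref{lem:secular}(a) to the subtree formed by $H_v$, $H'_{v'}$ and this edge, rooted at $v$. It gives $\Phi(H_v)\ge F(\Phi(H'_{v'}))$, that is,
\[
\bigl(\Phi(H_v)-\eta\bigr)\bigl(\Phi(H'_{v'})-\eta\bigr)\ge\tau^2,
\]
with both factors positive. The product is not $O(k^{-3})$. So both pieces are copies of $U_\ell$, with roots $v$ and $v'$. Every piece meets a neutral edge, and the claim follows.

Let $S$ be the tree on the $c$ roots. By Lemma~\ref{lem:secular}(c) and \eqref{eq:top},
\[
\tau\rho(S)\le\lambda_{\max}\bigl(\eta D(S)+\tau A(S)\bigr)\le\Phi_\ell\le\tau\rho(P_c)+2\eta.
\]
Thus $\rho(S)\le\rho(P_c)+2/k$, and \eqref{eq:smith} forces $S\cong P_c$. Hence $T\cong T^*$.

\emph{Case B: $c=1$.} Since $\gcd(\alpha,g)=1$, no subtree with fewer than $\alpha$ nodes has surplus zero. So $T$ is a single piece. If it were ordinary, Lemma~\ref{lem:rigid}(a) would give $\sur(T)=r_h\ge r_q>0$. It is therefore exceptional, and $T\in\cF_{r_q}$ by Lemma~\ref{lem:rigid}(b) and \eqref{eq:family}. Proposition~\ref{prop:coprime} below now gives $T\cong T^*$.
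\end{proof}

\section{The coprime case}\label{sec:coprime}

Assume $c=1$. It remains to compare the members of $\cF_{r_q}$, and this can be done exactly by convexity.

\begin{lem}[Balancing]\label{lem:balance}
Let $\beta>0$, and let $f:[0,\infty)\to[0,\infty)$ be strictly convex with $f(0)=0$ and $f'(0)>1$. Put $y(U_q):=0$. For $H\in\cF_w$ built from $R_m$ and the trees $H_i$, put
\begin{equation}\label{eq:y}
y(H):=m\beta+\sum_if\bigl(y(H_i)\bigr).
\end{equation}
Then $V_w$ is the unique member of $\cF_w$ that minimizes $y$.
\end{lem}

\begin{proof}
Let $y_w:=y(V_w)$ and $z_w:=f(y_w)$. By Construction~\ref{cons},
\[
y_{w+1}-y_w=
\begin{cases}
\beta,& w<M,\\
z_{j+1}-z_j\ \text{ with }j=\bigl\lfloor (w-M)/(t_qM)\bigr\rfloor<w,& w\ge M.
\end{cases}
\]
Suppose the increments of $y_0,\ldots,y_w$ are nondecreasing and at least $\beta$. By the assumptions on $f$, the increments of $z_0,\ldots,z_w$ are then strictly increasing and greater than $\beta$. The displayed formula extends the supposition to $y_{w+1}$. So both statements hold for all $w$.

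Let $H$ minimize $y$ on $\cF_w$, where $w\ge1$. By induction on $w$, each $H_i$ is a tree $V_{w_i}$. If $m<\min\{w,M\}$, then some $w_i\ge1$. Decrease this $w_i$ by one, increase $m$ by one, and attach $t_q$ new copies of $V_0$. This changes $y$ by $\beta-(z_{w_i}-z_{w_i-1})<0$, a contradiction. Hence $m=\min\{w,M\}$. Since the increments of $(z_j)$ increase strictly, the $w_i$ differ by at most one. Thus $H\cong V_w$.
\end{proof}

\begin{prop}\label{prop:coprime}
If $T\in\cF_{r_q}$ and $G_k(T)$ is a minimizer, then $T\cong V_{r_q}$.
\end{prop}

\begin{proof}
We now evaluate secular functions at $\mu:=\rho(T)+1\in[k,\mu_\circ]$, so that $\Phi(T)=0$. As $U_q$ is a proper branch of $T$, we have $\Phi_q>\eta$. By monotonicity in $\mu$ and Lemma~\ref{lem:values}(b), $\Phi_q=O(k^{-2})$. Put
\[
\beta:=t_qL_q-L_{q-1},\qquad f(x):=F(\Phi_q-x)-F(\Phi_q)\quad(x<\Phi_q-\eta).
\]
The function $f$ is increasing and strictly convex, with $f(0)=0$ and $f'(0)=\tau^2/(\Phi_q-\eta)^2>1$.

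Since $\Phi(R_m)=\Phi_q+mL_{q-1}$, the substitution $y(H)=\Phi_q-\Phi(H)$ turns \eqref{eq:secular} into \eqref{eq:y}. If $\beta\le0$, induction along the construction of $T$ would give $y(T)\le0$, whereas $y(T)=\Phi_q>0$. So $\beta>0$.

Choose $x^*\in(0,\Phi_q-\eta)$ with $f(x^*)=\Phi_q$. If $y(H)\le\Phi_q$ in \eqref{eq:y}, then $y(H_i)<x^*<\Phi_q$ for every $i$. In that case the whole recursion for $y(H)$ uses $f$ only on $[0,x^*]$. We may therefore redefine $f$ on $(x^*,\infty)$, making it finite and strictly convex on $[0,\infty)$, without changing $y(T)$.

Suppose $T\not\cong V_{r_q}$. Lemma~\ref{lem:balance} gives $y(V_{r_q})<y(T)=\Phi_q$. By the same observation, only the original values of $f$ enter $y(V_{r_q})$. So $\Phi(V_{r_q})$ is defined and equals $\Phi_q-y(V_{r_q})>0$, and Lemma~\ref{lem:secular}(b) yields $\rho(V_{r_q})<\rho(T)$. But $\bu(V_{r_q})=\bu(T)$ by \eqref{eq:family}, so $G_k(V_{r_q})\in\cG_{n,\alpha}$. This is a contradiction.
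\end{proof}

\section{Applications of the main result}\label{sec:app}

We continue to assume $\alpha\ge2$ and $n\ge\alpha^\kappa$.

\subsection{The value of the minimum}

\begin{cor}\label{cor:value}
The least spectral radius in $\cG_{n,\alpha}$ is
\[
\begin{cases}
k-1+\dfrac2k\cos\dfrac{\pi}{\alpha+1}+O(k^{-2}),& g=0,\\[3mm]
k-1+\Bigl\lceil\dfrac\alpha g\Bigr\rceil\dfrac1{k^2}+O(k^{-3}),& g\ge1.
\end{cases}
\]
\end{cor}

\begin{proof}
For $g=0$ this follows from \eqref{eq:top} with $\ell=0$ and $c=\alpha$. For $g\ge1$ the upper bound is Lemma~\ref{lem:values}(b) with $j=0$, because $1+t_0=\lceil\alpha/g\rceil$.

For the lower bound, $T^*$ contains a star whose center has some deficiency $m\ge1$ and which has $t_0m$ leaves of deficiency $0$. This star is $T^*$ itself if $c=1$ and $q=0$, and otherwise we take $U_1$. At $\mu=\rho(T^*)+1$ its secular function $\Phi_0+m-t_0mL_0$ is nonnegative. Hence $L_0\le1/t_0+O(k^{-1})$, and
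\[
\mu-k=\Phi_0=F(L_0)\ge(1+t_0)k^{-2}-O(k^{-3}).\qedhere
\]
\end{proof}

\subsection{Comparison with the edge problem}

The least number of edges in $\cG_{n,\alpha}$ is $\alpha-1$ more than the number of edges in a disjoint union of $\alpha$ cliques whose orders sum to $n$ and differ by at most one~\cite{BJ,CDD}. So a clique tree with $\alpha$ nodes attains it exactly when its clique orders differ by at most one.

\begin{cor}\label{cor:edges}
If $g\ge1$ and $g\mid\alpha-1$, then the minimizer consists of a clique of order $k-g$ joined by disjoint bridges to $\alpha-1$ cliques of order $k$. In all other cases its $\alpha$ cliques have order $k-1$ or $k$. Consequently, the minimizer fails to have the fewest edges in $\cG_{n,\alpha}$ if and only if $g\ge2$ and $g\mid\alpha-1$.
\end{cor}

\begin{proof}
The case $g=0$ is clear, so let $g\ge1$. The number $\sigma_0=\alpha-t_0g$ is the representative of $\alpha$ modulo $g$ in $\{1,\ldots,g\}$. By \eqref{eq:sigma},
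\[
\sigma_0=c+\sum_{j=1}^{\ell-1}(t_j-1)r_j.
\]
Thus $g\mid\alpha-1$ if and only if $c=1$ and $q=0$. In that case $T^*=V_g$ is the stated star. In every other case Construction~\ref{cons} uses only the deficiencies $0$ and $1$.
\end{proof}

The table lists the cases with $\alpha\le7$, $g\ge1$ and $g\nmid\alpha-1$. In each of them the leaves of $T^*$ carry cliques of order $k$, and the other nodes carry cliques of order $k-1$.

\begin{center}
\small
\begin{tabular}{@{}cll@{}}
\toprule
$(\alpha,g)$ & $(t_0,\ldots,t_{\ell-1})$ & \emph{The tree} $T^*$\\
\midrule
$(4,2)$ & $(1)$ & the path $P_4$\\
$(5,3)$ & $(1,2)$ & the path $P_5$\\
$(6,2)$ & $(2)$ & two adjacent nodes, each with two leaves\\
$(6,3)$ & $(1)$ & the path $P_3$ with one leaf attached to each node\\
$(6,4)$ & $(1,1)$ & the path $P_6$\\
$(7,4)$ & $(1,3)$ & three paths of length two with a common end\\
$(7,5)$ & $(1,1,2)$ & the path $P_7$\\
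\bottomrule
\end{tabular}
\end{center}

\section{Concluding Remarks}

Theorem~\ref{main} settles Problem~\ref{prob} for $2\le\alpha\le n^{1/\kappa}$, with no divisibility assumption. The two forms of the answer reflect the sign of $\delta_q$ in Lemma~\ref{lem:values}(d). When $n$ and $\alpha$ have a common factor, several pieces must be joined, and only the root of $U_\ell$ has enough room to carry the connecting bridges. When they are coprime there is a single piece. The last increments $\delta_j$ are then negative, and it pays to merge several steps of the Euclidean algorithm at one node.

We have not optimized $\kappa$. For $\alpha\mid n$, the theorem of Jin and Zhang~\cite{JZ} needs only $n$ quadratic in $\alpha$, which is a better threshold than ours in that case. It is natural to ask whether a quadratic threshold suffices for every residue. It could not be lowered further in order of magnitude, since the star of Corollary~\ref{cor:edges} exists only when $k-g\ge\alpha-1$.

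The present argument does not reach the range $n^{1/\kappa}<\alpha<\lceil n/2\rceil-1$. There the cliques can be small compared with their number, bridges may share endpoints, and Lemma~\ref{lem:critical} no longer excludes other critical graphs.

\end{document}
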